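\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=15.5cm,textheight=24cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\m}{^{-1}}
\newcommand{\cp}{\mathsf p}
\newcommand{\bo}{\partial}
\newcommand{\Fix}{\mathrm{Fix}\,}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Pansiot's theorem for endomorphisms]{Pansiot's theorem for endomorphisms of free groups and hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be an arbitrary endomorphism of a free group of finite rank or, more generally, of a virtually torsion-free hyperbolic group. We show that each orbit of $\phi$ accumulates on finitely many boundary points, and that the subword complexity of each of them is equivalent to $1$, $n$, $n\log\log n$, $n\log n$ or $n^2$. This was known for substitutions (Pansiot) and for automorphisms of free groups (Hilion--Levitt). The proof shows that orbits are spelled, without significant cancellation, by substitutions.
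\end{abstract}
\maketitle

\section{Introduction}

The \emph{complexity} $\cp_X(n)$ of an infinite word $X$ on a finite alphabet is the number of its distinct subwords of length $n$. By Morse and Hedlund \cite{MH}, it is bounded if $X$ is ultimately periodic and exceeds $n$ otherwise. Pansiot \cite{Pa} proved that, when $X$ is generated by iterating a substitution, $\cp_X$ is equivalent to one of the functions
\begin{equation}\label{list}
1,\qquad n,\qquad n\log\log n,\qquad n\log n,\qquad n^2 .
\end{equation}

A boundary point of a free group $F$ is an infinite reduced word, so it has a complexity. Hilion and Levitt \cite{HL} obtained Pansiot's list for the points which are fixed by an automorphism of $F$ and are not limits of fixed elements. Their proof rests on the completely split train tracks of Feighn and Handel \cite{FH}. They left open the case of injective endomorphisms, for which that theory is not available.

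We settle this case, and we need neither injectivity nor freeness. A boundary point of a hyperbolic group also has a complexity, well-defined up to equivalence (Subsection~\ref{chg}).

\begin{thm}\label{main}
Let $\Gamma$ be a virtually torsion-free hyperbolic group, for instance a free group of finite rank. Let $\phi$ be any endomorphism of $\Gamma$, and $g\in\Gamma$. The sequence $\phi^k(g)$ has finitely many accumulation points in $\bo\Gamma$, and the complexity of each is equivalent to one of the functions \eqref{list}.
\end{thm}

For fixed points we get the following statement. The case of automorphisms of free groups is the main theorem of \cite{HL}.

\begin{thm}\label{fixed}
Let $\phi$ be an injective endomorphism of a finitely generated virtually free group $\Gamma$, or an automorphism of a virtually torsion-free hyperbolic group $\Gamma$. If $X\in\bo\Gamma$ is fixed by $\phi$ and $X\notin\bo\Fix\phi$, then $\cp_X$ is equivalent to one of the functions \eqref{list}.
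\end{thm}

The proof also gives the following.

\begin{cor}\label{extra}
In the situation of Theorem \ref{main}:
\begin{itemize}
\item if no element of infinite order has a $\phi$-periodic conjugacy class, the complexity of the accumulation points is $O(n\log n)$;
\item $1+|\phi^k(g)|$ is comparable to $k^d\lambda^k$ for some integer $d\ge0$ and some $\lambda\ge1$.
\end{itemize}
\end{cor}

For automorphisms, the second assertion is due to Coulon, Hilion, Horbez and Levitt \cite{CHHL}, who also treat toral relatively hyperbolic groups. For automorphisms of free groups, the finiteness in Theorem \ref{main} is due to Levitt and Lustig \cite{LL}. We do not treat hyperbolic groups which are not virtually torsion-free, or repelling fixed points of non-surjective endomorphisms outside virtually free groups.

We now describe the proof. We consider all \emph{affine} maps $g\mapsto u\phi(g)v$, and we show that their orbits have \emph{models}. This means that, along a progression, the $k$-th term is spelled quasi-geodesically by the $k$-th iterate of a substitution which coarsely imitates the affine map (Definition \ref{model}). The limit point is then the image of a purely substitutive word by a morphism. This alone is not enough, since such images may have complexity $n^{1+1/j}$ (see \cite{De}). In Section \ref{compute} we use the compatibility with $\phi$ to show that the morphism does not change the complexity class.

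Models are built by induction. Section \ref{free} treats free products, using only irreducible train tracks; this suffices for free groups. Section \ref{oneended} treats one-ended groups, and Section \ref{final} removes injectivity and concludes.

Several ideas are borrowed. Affine orbits are the ``palangres'' of \cite{CHHL}, whose authors estimate their length for automorphisms. We follow them in writing these orbits in the mapping torus, and in using first the JSJ decomposition and then free products. Turning a train track map into a substitution is done in \cite{Gu,HL}. The counting in Section \ref{compute} adapts Pansiot's. The train track arguments adapt those of \cite{BH,BFH}, and the limit object of Subsection \ref{axes} is close to Mutanguha's limit pretrees \cite{Mu2}.

\section{Preliminaries}

\subsection{Examples}
All five functions \eqref{list} occur in free groups. The map $a\mapsto a^2$ gives bounded complexity, and \cite[Section 2.1]{HL} gives the other four.

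The following example shows why affine maps appear. Let $\omega$ be an automorphism of $K=F(a,b)$, and $u,v\in K$. Extend $\omega$ to $K*\langle c\rangle$ by $\phi(c)=cvcu$. This endomorphism is injective but not onto, and $\phi^k(c)$ converges to a word $cw_1cw_2c\cdots$. The $w_i$ range over the elements
$$v,\quad u\,\omega(v),\quad u\,\omega(u)\,\omega^2(v),\ \dots,$$
which form an orbit of $g\mapsto u\,\omega(g)$. There may be a lot of cancellation in these products.

\subsection{Complexity in hyperbolic groups}\label{chg}
As in \cite{HL}, we write $\cp\lesssim\mathsf q$ if $\cp(n)\le C\mathsf q(Cn)$ for some $C$, and $\cp\sim\mathsf q$ (\emph{equivalence}) if also $\mathsf q\lesssim\cp$. For sequences, $\asymp$ means that the ratio is bounded above and below. The letter $C$ denotes various constants, and \emph{near} means at uniformly bounded distance. Finitely generated groups carry a left-invariant word metric, and $\iota_g$ is conjugation by $g$.

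In a torsion-free hyperbolic group, roots are unique, and non-trivial elements have cyclic undistorted centralizers. Given finitely many infinite cyclic subgroups, two of their cosets either are near each other (\emph{parallel}) or have uniformly bounded nearest-point projections onto each other.

Let $\Gamma$ be hyperbolic, with an ordered finite generating set. A word is ShortLex if it is the least geodesic word with its value. By compactness, every $X\in\bo\Gamma$ is represented by an infinite word whose finite subwords are all ShortLex. We let $\cp_X$ be the complexity of such a word. In a free group with a basis, this is the usual definition.

\begin{lem}\label{count}
Let $(y_i)$ be a quasi-geodesic ray converging to $X$. The number $P(n)$ of distinct elements $y_i\m y_j$ with $0\le j-i\le n$ is equivalent to $n\,\cp_X(n)$.
\end{lem}
\begin{proof}
For a ShortLex ray, $P(n)=\sum_{m\le n}\cp_X(m)$. Two rays $(y_i),(y'_i)$ converging to $X$ stay near each other. So each $y_i\m y_j$ is obtained from some $y_{i'}'^{-1}y'_{j'}$, with $0\le j'-i'\le Cn$, by multiplying on both sides by bounded elements.
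\end{proof}

Thus $\cp_X$ is well-defined up to equivalence, and is not affected by translating $X$ or passing to a subgroup of finite index. It is bounded if $X$ is \emph{rational}, i.e.\ of the form $\lim c^n$, and is at least linear otherwise by \cite{MH}.

\subsection{Substitutions}\label{subst}
A substitution $\kappa$ is an endomorphism of a free monoid $R^*$, with $R$ finite, which erases no letter. Each letter $x$ has a \emph{growth type}: $|\kappa^k(x)|\asymp k^d\lambda^k$. Letters and words are \emph{bounded} if this length is bounded, and \emph{growing} otherwise. After replacing $\kappa$ by a power, we may assume that:
\begin{itemize}
\item $\kappa^2(x)=\kappa(x)$ for $x$ bounded, and $|\kappa(x)|\ge2$ for $x$ growing;
\item the maps sending a growing letter to the first, respectively last, growing letter of its image are idempotent.
\end{itemize}
Let $w$ be a growing word and $e$ the first growing letter of $\kappa(w)$. Then $\kappa(e)=z'ez''$ with $z'$ bounded. If $z'$ is non-empty, $\kappa^k(w)$ converges to an ultimately periodic word. Otherwise it converges to $z\,\kappa^\infty(e)$, where $\kappa(z)=z$ and $\kappa^\infty(e)=ez''\kappa(z'')\cdots$.

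The word $Y=\kappa^\infty(e)$ is \emph{non-divergent} if its growing letters all have the same type. It is \emph{polynomially divergent} if they have the same $\lambda$ but not the same $d$, and \emph{exponentially divergent} otherwise. We use only the upper bounds in Pansiot's theorem.

\begin{thm}[\cite{Pa}, see also \cite{CN}]\label{pansiot}
One has $\cp_Y\lesssim n^2$. If the bounded subwords of $Y$ have bounded length, then $\cp_Y\lesssim n$, $n\log\log n$, $n\log n$ in the non-divergent, polynomially divergent and exponentially divergent cases respectively.
\end{thm}

\subsection{Models}
A map between finitely generated groups is \emph{affine over $\phi$} if it has the form $A(g)=u\phi(g)v$ with $\phi$ a homomorphism. Affine maps are Lipschitz. An \emph{affine orbit} is a sequence $g_k=A^k(g_0)$, $k\geq0$, with $A$ an affine self-map of a group $H$.

\begin{dfn}[Model]\label{model}
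A model for $(g_k)$ consists of a substitution $\kappa$ on an alphabet $R$, a word $w$, and a morphism $h:R^*\to H$ such that, for some $C$ and all $k$:
\begin{itemize}
\item[(M1)] $h(\kappa^k(w))=g_k$;
\item[(M2)] $|z|\le C|h(z)|+C$ for every subword $z$ of $\kappa^k(w)$;
\item[(M3)] $d\big(h(\kappa(p)),A(h(p))\big)\le C$ for every prefix $p$ of $\kappa^k(w)$.
\end{itemize}
The orbit is \emph{substitutive} if some progression $(g_{qk+r})_k$, viewed as an orbit of $A^q$, has a model.
\end{dfn}

Finite orbits are substitutive. Having a model is not affected by adding finitely many initial terms: use a new letter for each.

\begin{lem}[Transfer]\label{transfer}
Let $A',A$ be affine self-maps of $H',H$, and let $B:H'\to H$ be affine with $BA'=AB$. Assume that $B$ is a quasi-isometric embedding, or that $B'B=A'^n$ for some affine $B':H\to H'$ and some $n$. If an orbit of $A'$ has a model, or is substitutive, so is the case for its image by $B$.
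\end{lem}
\begin{proof}
Write $B(g)=u\beta(g)v$. Replace $h$ by $\beta\circ h$, and add at the ends of $w$ two new letters, fixed by $\kappa$, with values $u$ and $v$. Conditions (M1) and (M3) are clear, and so is (M2) in the first case. In the second case, if $pz$ is a prefix of $\kappa^k(w)$, then (M3) gives
$$|h(\kappa^n(z))|\le d\big(A'^nh(p),A'^nh(pz)\big)+C\le C|\beta(h(z))|+C .$$
Since $|z|\le|\kappa^n(z)|$, (M2) follows. For progressions, first compose $B'$ with a power of $A'$ to make $n$ a multiple of $q$.
\end{proof}

We shall use the following consequences freely.

(a) If $(g_k)$ is substitutive, all progressions modulo some $q$ have models (apply the lemma to $A^q$ with $B=A$). Suppose $H$ is hyperbolic. By Subsection \ref{subst} and (M2), after enlarging $q$, each progression is eventually constant or converges in $\bo H$. So there are finitely many accumulation points.

(b) To prove that an orbit is substitutive, we may multiply it by constants, and work in an undistorted subgroup containing it. Replacing $g_k$ by $g_kg_0\m$ and $\phi$ by $\iota_u\circ\phi$, we may assume that
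\begin{equation}\label{normal}
A(g)=\phi(g)c\quad\text{and}\quad g_0=1.
\end{equation}

(c) If $H_0$ is a normal subgroup of finite index with $\phi(H_0)\subset H_0$, some progression lies in one coset of $H_0$. It is then a translate of an affine orbit of $H_0$.

\begin{lem}[Commuting case]\label{cyclic}
Let $H$ be a finitely generated subgroup of a torsion-free hyperbolic group, and let $\phi$ be injective. In the situation \eqref{normal}, if $c$ commutes with $\phi(c)$, the orbit is substitutive.
\end{lem}
\begin{proof}
We may assume $g_2\ne1$. The centralizer $Z$ of $c$ is infinite cyclic. It is also the centralizer of $\phi(c)$, so $\phi(Z)\subset Z$, and $\phi^2$ acts on $Z$ as $z\mapsto z^m$ with $m\ge1$. A model for $(g_{2k})$ is given by $w=S$, $\kappa(S)=S\ell$, $\kappa(\ell)=\ell^m$, $h(S)=1$, $h(\ell)=g_2$.
\end{proof}

\section{Computing the complexity}\label{compute}

\begin{prop}\label{complexity}
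Let $\Gamma$ be torsion-free hyperbolic, and let $X\in\bo\Gamma$ be an accumulation point of a substitutive affine orbit over $\phi$. Then $\cp_X$ is equivalent to one of the functions \eqref{list}. If it is quadratic, some non-trivial conjugacy class is $\phi$-periodic.
\end{prop}

We may assume that $X$ is not rational and is the limit of an orbit with a model. The kernels of the powers of $\phi$ stabilize (\cite[Theorem 1.12]{Se}, see \cite{Gr}; for free groups this follows from the Hopf property). So $\phi$ is injective on some $\phi^N(\Gamma)$. Apply Lemma \ref{transfer} with $B=A^N$, then Subsection \ref{subst}, and translate $X$ to remove the prefix $z$. We reach the following situation.

There is a word $Y=\kappa^\infty(e)$, not ultimately periodic, such that the values $y_i$ of its prefixes form a quasi-geodesic ray converging to $X$. The map $\phi$ is injective on the subgroup generated by the $y_i$. If $\theta(i)$ is the length of the image by $\kappa$ of the $i$-prefix, then
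\begin{equation}\label{equiv}
A(y_i)\text{ is near }y_{\theta(i)},\quad\text{where } A(g)=u\phi(g).
\end{equation}
The word $Y$ contains infinitely many growing letters, so $\theta(i)-i\to\infty$. Lemma \ref{count} gives $\cp_X\lesssim \cp_Y$. It remains to prove lower bounds matching Theorem \ref{pansiot}.

\subsection{Purely exponential growth}
Suppose that bounded subwords have bounded length. Growing letters then have positive density. After taking a power, $|\kappa(z)|\ge2|z|$ for all subwords $z$ of length at least some $L_0$, so all growing letters grow exponentially. In the non-divergent case $\cp_X$ is linear, since $X$ is not rational.

Assume that $Y$ is divergent. Call a letter \emph{high} if its $\lambda$ is maximal (exponentially divergent case) or its type is maximal (polynomially divergent case). The other letters, and words on them, are \emph{low}. Images of low letters are low, and the image of a high letter contains a high letter. The letter $e$ is high, and high letters occur infinitely often.

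Let $M_k$ be the smallest growth type of a high letter, and $m_k=o(M_k)$ the largest type of a low letter. For fixed $\eps>0$, the number $N(n)$ of integers $k$ with $m_k\le n\le\eps M_k$ is $\asymp\log n$ in the exponentially divergent case, and $\asymp\log\log n$ in the other. We prove $P(Cn)\ge n^2N(n)/C$.

Say that subwords $z,z'$ of $Y$ are \emph{close} if $h(z)=\beta h(z')\beta'$ with $|\beta|,|\beta'|\le D$. By hyperbolicity, we may fix $D$ with the following two properties. If $h(z)=h(z')$, each subword of $z$ is close to the subword of $z'$ that it follows. If $h(z)=\beta h(z')\beta'$ for long words $z,z'$, they become close after deleting at their ends a number of letters bounded in terms of $|\beta|,|\beta'|$.

\begin{lem}[Low words are recognizable]\label{recog}
There is $L$ such that, if $z$ is low and close to $z'$, then $z'$ is low once its first and last $L$ letters are removed.
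\end{lem}
\begin{proof}
If $z,z'$ are close, \eqref{equiv} shows that $\kappa(z),\kappa(z')$ become close after deleting at most $K$ letters at each end, for a uniform $K$. Take $L\ge\max(L_0,K)$ large. Suppose $z'=z^-xz^+$ with $x$ high and $|z^\pm|\ge L$. Since $2L-K\ge L$, induction shows that a subword of $\kappa^k(z)$ is close to a word containing $\kappa^k(x)$ with a margin of $L$ letters on each side. By (M2) we get $M_k=O(m_k)$, a contradiction.
\end{proof}

A \emph{block} is a maximal low subword of $Y$. For any letter $x$, a low subword of $\kappa^k(x)$ is covered by words $\kappa^j(x')$ with $x'$ low and $j\le k$, boundedly many for each $j$. So its length is $O(m_k)$. Fix a block $J_0$ containing a letter of type $m_k$, and let $J_k$ be the block containing $\kappa^k(J_0)$. Then $|J_k|\asymp m_k$.

\begin{lem}[Long blocks are isolated]\label{isol}
Given $\eps'>0$, there is $\eps>0$ such that, for large $k$, the block $J_k$ is at distance more than $\eps M_k$ from the origin of $Y$ and from any other block of length at least $\eps'm_k$.
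\end{lem}
\begin{proof}
Write $Y=\kappa^j(Y)$ with $j=k-j_0$. A block which does not contain the image of a low letter lies in the image of two consecutive high letters, so has length $O(m_j)$. This is less than $\eps'm_k$ if $j_0$ is large. So two blocks as in the statement contain images of low letters separated by some high letter $x$. Their distance is at least $|\kappa^j(x)|-O(m_j)\ge\eps M_k$. Similarly, $J_k$ is preceded by all but $O(m_k)$ letters of $\kappa^k(e)$.
\end{proof}

Take $\eps'$ small and $n$ large. For $m_k\le n\le\eps M_k$ and $0\le\alpha,\beta\le n$, let $W(k,\alpha,\beta)$ be $J_k$ extended by $\alpha$ letters on the left and $\beta$ on the right. Its length is $O(n)$.

Suppose that two such words $W,W'$, with parameters $k\ge k'$, have the same value. By Lemma \ref{recog}, $J_k$ follows, up to a bounded error at its ends, a low subword of $W'$ of length $\asymp m_k$. By Lemma \ref{isol}, this subword lies in $J_{k'}$. Hence $k-k'$ is bounded. Applying Lemma \ref{recog} to $J_{k'}$, we see that the ends of $J_k$ and $J_{k'}$ are near each other on the two paths traced by $W$ and $W'$.

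So the value of $W$ determines $(k,\alpha,\beta)$ up to boundedly many choices. This proves the lower bound for $P$, and $\cp_X\sim nN(n)$ by Lemma \ref{count}.

\subsection{Quadratic lower bound}
Now suppose that $Y$ has arbitrarily long bounded subwords. Under $\kappa$, a maximal bounded subword is extended by the bounded suffix and prefix of the images of its two neighbours. Maximal bounded subwords not obtained in this way lie inside images of letters. By the normalization of Subsection \ref{subst}, there must be a growing letter $x$ such that $\kappa(x)$ ends with $xz$, or starts with $zx$, with $z$ bounded and non-empty. The two cases are alike, and we treat the first.

Let $\zeta=\kappa(z)$, so that $\kappa(\zeta)=\zeta$, and let $c=h(\zeta)$, which is non-trivial by (M2). Fix an occurrence of $x$. Its image by $\kappa^{k+1}$ ends with $\zeta^k$, at a position $i_k$, and $i_{k+1}=\theta(i_k)$. Put $\gamma_k=y_{i_k}$ and $L_k=\gamma_k\langle c\rangle$.

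By \eqref{equiv}, $A(\gamma_k)=\gamma_{k+1}\beta_k$ with $\beta_k$ bounded, and the elements $c^j\beta_k\phi(c)^{-j}$, for $0\le j\le k$, are bounded. For large $k$ two of them coincide, so $\phi(c)=\beta_k\m c\beta_k$ by uniqueness of roots. Thus the class of $c$ is invariant, and
\begin{equation}\label{line}
A(\gamma_kc^j)=\gamma_{k+1}c^j\beta_k\quad\text{for all }j\in\Z .
\end{equation}

Since $X$ is not rational, the ray stays near $L_k$ during a finite interval of indices $[p_k,q_k]$, and moves away linearly outside it. By \eqref{line}, if $y_i$ is near $L_k$, then $y_{\theta(i)}$ is near $L_{k+1}$. Conversely, if $y_{\theta(i)}$ is near $L_{k+1}$, then $\phi((\gamma_kc^j)\m y_i)$ is bounded for some $j$. By injectivity $(\gamma_kc^j)\m y_i$ is bounded, so $y_i$ is near $L_k$.

It follows that $p_{k+1}-\theta(p_k)$ and $q_{k+1}-\theta(q_k)$ are bounded. By \eqref{line}, the lengths $\ell_k=d(y_{p_k},y_{q_k})$ therefore have bounded increments. They grow at least linearly, so $\ell_k\asymp k$. Only finitely many cosets of $\langle c\rangle$ meet a given ball, so $p_k\to\infty$. Since $\theta(i)-i\to\infty$, we deduce $p_k\ge k-C$.

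The sequence $\ell_k$ takes at least $n/C$ values in $[n,2n]$. Choose one $k$ for each, and consider the elements $y_{p_k-\alpha}\m y_{q_k+\beta}$ with $0\le\alpha,\beta\le\eps n$, for a small fixed $\eps$. If two of them are equal, the corresponding translates of $\langle c\rangle$ follow each other over a length at least $n/2$. For large $n$ they are parallel, so the two paths reach and leave them at nearby points. Hence the element determines $(\ell_k,\alpha,\beta)$ up to boundedly many choices, and $P(Cn)\ge n^3/C$. This completes the proof of Proposition~\ref{complexity}.\qed

\section{Free products}\label{free}

\begin{prop}\label{combination}
Let $H$ be a finitely generated subgroup of a torsion-free hyperbolic group, and assume that $H$ is cyclic or a non-trivial free product. Let $\phi$ be an injective endomorphism of $H$. Suppose that, whenever some $\psi=\iota_g\circ\phi^m$ with $m\geq1$ sends a proper free factor $K$ into itself, all affine orbits over $\psi_{|K}$ are substitutive. Then all affine orbits over $\phi$ are substitutive.
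\end{prop}

\begin{cor}\label{freegroups}
In a free group $F$ of finite rank, all affine orbits are substitutive.
\end{cor}
\begin{proof}
Use induction on the rank. If $\phi$ is injective, apply the proposition. If not, $\phi(F)$ is undistorted and has smaller rank. With the normalization \eqref{normal}, $g_{k+1}c\m=\phi(g_k)$ is an affine orbit of $\phi(F)$.
\end{proof}

The rest of this section proves the proposition, with the normalization \eqref{normal}. The cyclic case is Lemma \ref{cyclic}. If $\phi(H)$ lies in a proper free factor $K$, then $\phi(g_k)$ is an affine orbit of $K$ and we are done. We exclude these two cases.

\subsection{Train track maps}
A \emph{representative} is a $\phi$-equivariant map $f:T\to T$, where $T$ is a non-trivial minimal simplicial $H$-tree with trivial edge stabilizers, and $f$ sends vertices to vertices and edges linearly onto segments or points. Suppose that no edge is collapsed. A \emph{turn}, i.e.\ a pair of distinct directions at a point, is \emph{illegal} if some $f^j$ identifies the two directions. A segment is \emph{legal} if it takes no illegal turn. Since $\phi$ is injective and edge stabilizers are trivial,
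\begin{equation}\label{dirs}
\text{no $f^j$ identifies two distinct directions in the same $H$-orbit.}
\end{equation}
In particular, there are finitely many orbits of illegal turns.

The next lemma is the theorem of Bestvina and Handel \cite{BH}. See \cite{CT} for automorphisms of free products and \cite{Mu1} for endomorphisms of free groups. We check that the proof works in our setting.

\begin{lem}\label{tt}
There are a representative $f$, an invariant metric on $T$, and $\lambda\ge1$ such that:
\begin{enumerate}
\item $g\in H$ is elliptic if and only if $\phi(g)$ is;
\item $f$ is a quasi-isometric embedding, isometric if $\lambda=1$;
\item $f$ maps each edge onto a legal segment $\lambda$ times as long.
\end{enumerate}
\end{lem}
\begin{proof}
A Grushko tree carries a representative, because $\phi$ sends one-ended subgroups to one-ended subgroups. Chains of free factor systems are finite. So we may fix a set of elliptic elements which is maximal among trees carrying a representative, and consider only trees with this set.

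Let $T_\phi$ be the minimal subtree for the action of $H$ on $T$ through $\phi$. It carries a representative, and elements elliptic in $T$ are elliptic in $T_\phi$. Maximality gives (1). Hence there are equivariant maps between $T$ and $T_\phi$ in both directions, and $f$ is a quasi-isometric embedding.

Let $M_{ij}$ be the number of times the image of the edge $e_j$ crosses the orbit of $e_i$, and let $\lambda$ be the spectral radius of $M$. Two operations lower the number of orbits of edges without increasing $\lambda$.

The first is to collapse a proper invariant subforest, which replaces $M$ by a principal submatrix. For the second, let $M$ be irreducible, with $M\xi=\lambda\xi$ and $\xi>0$. Let $v$ be a vertex of valence two, with edges $e_1,e_2$ such that $\xi_1\le\xi_2$. Erase the orbit of $v$, compose $f$ with the map which collapses $e_2$ and stretches $e_1$ over $e_1e_2$, and tighten. Deleting $\xi_2$ gives a positive vector with $M'\xi'\le\lambda\xi'$.

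These operations lead to an irreducible matrix of bounded size, which is non-zero since $\phi(H)$ is not elliptic. The spectral radii of such integer matrices form a discrete set, so some $f$ with $M$ irreducible minimizes $\lambda$. An eigenvector gives a metric in which edges are stretched by $\lambda$. If $\lambda=1$, then $M$ is a permutation matrix, and $f$ is an isometric embedding by \eqref{dirs}.

Suppose that $\lambda>1$ and that the image of an edge takes an illegal turn, at the image of a point $p$. Let $V$ be the vertex set. For a direction $d$ at a vertex, let $I_n(d)$ be the initial edge of the subdivision $f^{-n}(V)$. Choose $J$ such that $f^J$ identifies the directions of every illegal turn, and take $N$ large. Identify $I_{N+j}(d)$ with $I_{N+j}(d')$ whenever $f^j$ identifies two directions $d,d'$ at the same vertex and $1\le j\le J$.

These short folds produce a tree $T'$, with trivial edge stabilizers by \eqref{dirs}. Its vertices are the images of $f^{-N-J}(V)$. As $f$ sends $I_n(d)$ onto $I_{n-1}(f(d))$, it induces a map $f'$ of $T'$. Before tightening, the matrix of $f'$ is irreducible with spectral radius $\lambda$. The point $p$ now has valence two, and the images of its two edges start with the same edge. Move $f'(p)$ across this edge, tighten, and project to the minimal subtree. This strictly lowers the spectral radius, a contradiction.
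\end{proof}

\subsection{Terms}
Assume $\lambda>1$, and write $f_\sharp[x,y]=[f(x),f(y)]$. By (2), $f([x,y])$ lies within a uniform distance $B$ of $f_\sharp[x,y]$. The number of illegal turns of a segment does not increase under $f_\sharp$. The segment is \emph{stable} if this number is the same for all iterates, so every segment has a stable iterate.

A \emph{V-path} is a segment made of two legal \emph{legs} of equal length issuing from a \emph{tip}, with the following property: two points on the legs at equal distance from the tip are identified by some $f^k$ if and only if they are not the endpoints. The image of a V-path by $f_\sharp$ is a V-path. These are the paths of \cite[Section 4.2]{BFH}, but the tree is no longer locally finite.

\begin{lem}\label{vpaths}
There are finitely many orbits of V-paths.
\end{lem}
\begin{proof}
If points at distance $s$ from the tip are identified by $f^k$, then $\lambda^ks\le B(1+\dots+\lambda^{k-1})$. So legs have length at most $B/(\lambda-1)$, and cross boundedly many vertices.

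Fix the illegal turn at the tip, and follow the two legs simultaneously. Corresponding interior points $z,z'$ are identified by some $f^k$. They cannot both have non-trivial stabilizer, since $\phi^k$ would then send a hyperbolic element to an elliptic one. So at one of them there are boundedly many choices for the outgoing direction. By \eqref{dirs}, this leaves boundedly many choices at the other. Hence there are finitely many possibilities for the edges met by the legs, and these determine the endpoints.
\end{proof}

We add the endpoints of V-paths to the vertex set. A \emph{term} is an edge or a V-path.

In a stable segment, no maximal legal piece is ever entirely cancelled. So the points which are eventually cancelled form the interiors of V-paths, one around each illegal turn, and these interiors are disjoint. Thus \emph{a stable segment joining two vertices is a concatenation of terms, on which all powers of $f_\sharp$ act term by term without cancellation.} If $\lambda=1$, the same holds with all segments stable and all terms edges.

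\subsection{Axes}\label{axes}
Let $E=\langle H,t\mid tgt\m=\phi(g)\rangle$ and $b=c\m t$. Then
$$g_k=t^kb^{-k}.$$
Elements of $Ht$ act on $T$, with $t$ acting as $f$. The group $E$ acts on the direct limit $\hat T$ of $T\to T\to\cdots$, whose points are the $t^{-k}z$ with $z\in T$. Such a point is a vertex if $z$ may be taken to be one.

Write $z\in[x,y]$ in $\hat T$ if $t^kz\in[t^kx,t^ky]$ in $T$ for all large $k$. The initial direction of a stable segment evolves by $f$, so this condition on $k$ is eventually true or eventually false. Therefore betweenness in $\hat T$ is $E$-invariant, and any finite subset of $\hat T$ has the betweenness relation of a finite subset of $T$. A sequence is \emph{aligned} if each term lies between every earlier term and every later one.

\begin{lem}[Axis]\label{axis}
If $a\in Ht$ has no periodic point in $T$, there is a vertex $x\in\hat T$ such that the points $x_j=a^{-j}x$, $j\in\Z$, are distinct and aligned. Moreover, for each $w\in\hat T$, one has $x_j\in[x_{j+1},w]$ for all large $j$.
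\end{lem}
\begin{proof}
If $\lambda=1$, then $\hat T$ is a tree and $a$ is a hyperbolic isometry. Assume $\lambda>1$. We first argue as in \cite[Section 5.4]{BFH}.

Start at a vertex of $T$ and keep following the edge which points towards the image by $a$ of the current vertex. Since $a$ has no fixed point, this defines a ray $r\cong[0,\infty)$ with $\pi a(s)>s$ for all $s\in r$, where $\pi$ is the projection onto $r$. Let $I=[0,\pi a(0)]$. Every $s$ beyond $I$ equals $a(s')$ for some $s'<s$ in $r$. Taking successive preimages we reach $I$, for otherwise they would converge to a fixed point. The number of steps tends to infinity with $s$. By compactness, some $x\in I$ has its whole forward orbit in $r$.

The $a^jx$ are then aligned in $\hat T$. A late segment $[a^kx,a^{k+1}x]$ is stable, and it contains a V-path or is legal and long. So it contains a vertex which is never cancelled, and we take this vertex as $x$.

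If the last assertion fails, then $x_j\in[x_0,w]$ for all $j\ge0$. Applying a power of $a$, we may assume that $[x_0,w]$ is a stable segment of $T$. The $x_j$ are then represented by a monotone sequence in it, converging to some $z$. For large $j$ the segment $[x_j,z]$ is legal, and $d(x_j,x_{j+1})=\lambda\,d(x_{j+1},x_{j+2})$.

Fix such a $j$. For each $m\geq 0$, the legal segments $[x_j,z]$ and $a^m[x_{j+m},z]$ have the same length. Their points $x_i$ and $a^mx_{i+m}$, for $i\ge j$, are eventually identified. So for large $k$ the segment $[f^kz,f^ka^mz]$ is a point, or a V-path starting in the direction of $f^kx_j$. By Lemma \ref{vpaths}, boundedly many V-paths start in a given direction. Hence the $a^mz$ take finitely many values in $\hat T$, and $a$ has a periodic point in $T$, a contradiction.
\end{proof}

Replacing $t$ and $b$ by equal powers, we may assume that each of them has a fixed point in $T$ or an axis as in the lemma. We add the orbits of the chosen fixed points to the vertex set.

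\begin{lem}[Alignment]\label{align}
Either $c$ commutes with $\phi(c)$, or there are vertices $x,y\in\hat T$ such that
\begin{equation}\label{aligned}
\dots,\ t^{-2}x,\ t\m x,\ x,\ y,\ b\m y,\ b^{-2}y,\ \dots
\end{equation}
is aligned. Here $x$ is fixed by $t$ or lies on its axis, similarly for $y$ and $b$, and $x\ne y$ unless both are fixed.
\end{lem}
\begin{proof}
If $t$ or $b$ has a fixed point, this follows from Lemma \ref{axis}. Otherwise let $(x_i)$, $(y_j)$ be their axes, and assume that no pair $(x_i,y_j)$ works.

For large $i$ we have $x_i\in[x_{i+1},y_0]$. Given such an $i$, we have $y_j\in[y_{j+1},x_i]$ for large $j$, and therefore $x_i\notin[x_{i+1},y_j]$. So $x_i\in[y_0,y_j]$. By Lemma \ref{axis}, the $x_i$ go to infinity along the ray $\bigcup_j[y_0,y_j]$. Thus $t$ and $b$ both preserve the end of this ray, and so do $c$ and $c'=\phi(c)$.

Take two points $z,z'$, far along the ray and far apart. The points $z,z'$ and their images by $c,c',cc',c'c$ lie on the ray, and applying $t^k$ with $k$ large places them on a segment of $T$. On the relevant points, $\phi^k(c)$ and $\phi^k(c')$ are isometries preserving the order, so they act as translations. The two products therefore agree on $t^kz$ and $t^kz'$. The commutator fixes a long segment of $T$, so it is trivial.
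\end{proof}

\subsection{Building the model}\label{build}
By Lemma \ref{cyclic}, we may assume that \eqref{aligned} holds. Applying $t^k$, we see that
\begin{equation}\label{path}
x,\ tx,\ \dots,\ t^kx,\ \ g_kb^ky,\ g_kb^{k-1}y,\ \dots,\ g_ky
\end{equation}
is aligned in $\hat T$. Conjugating $b$ by $t^N$ replaces $g_k$ by $g_{k+N}g_N\m$, and $x,y$ by $t^Nx,t^Ny$. So we may assume that $x,y$ are vertices of $T$ and that $[x,tx]$, $[x,y]$, $[by,y]$ are stable. We may also assume that \eqref{path} is aligned in $T$ for every $k$. Indeed, up to translation, each consecutive triple is an iterated image of one of finitely many triples.

Let $\mathcal P$ consist of representatives of the orbits of oriented terms, and two symbols $S,S'$. The \emph{chain} $C_k$ is the list formed by $(1,S)$, then the pairs $(\gamma,P)\in H\times\mathcal P$ such that $\gamma P$ runs through the terms of the successive segments of \eqref{path}, then $(g_k,S')$.

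One obtains $C_{k+1}$ from $C_k$ by replacing each $(\gamma,P)$ by a non-empty list
\begin{equation}\label{rule}
(\phi(\gamma)\mu_1,P_1),\ \dots,\ (\phi(\gamma)\mu_m,P_m),
\end{equation}
where the $(\mu_i,P_i)$ depend only on $P$. For a term, they describe $f_\sharp(P)$. For $S$, they are $(1,S)$ followed by the terms of $[x,tx]$. For $S'$, they are the terms of $c[by,y]$ followed by $(c,S')$.

Consecutive pairs $(\gamma,P),(\gamma',P')$ define a \emph{gap} $(P,g,P')$, with $g=\gamma\m\gamma'$. It has a successor $(P_m,\mu_m\m\phi(g)\mu_1',P_1')$ in the next chain. The gaps which are not successors come from a finite list, so all gaps belong to finitely many sequences of successors. Along suitable progressions of these sequences the symbols are constant, and the elements $g$ form affine orbits, which we call \emph{gap orbits}.

A gap orbit lies in one coset of the stabilizer $H_v$ of the terminal point $v$ of $P$ (with $v=x$ if $P=S$). It is affine over some $\iota_{\mu\m}\circ\phi^q$ preserving $H_v$. Since $H_v$ is a proper free factor, the gap orbit is substitutive by assumption.

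Choose $q$ such that all progressions modulo $q$ of our finitely many sequences of gaps have models, with one new letter for each transient term. Take as alphabet the disjoint union of $\mathcal P$ and of the alphabets of these models, with $h=1$ on $\mathcal P$. Let $\kappa(P)$ be the list of symbols obtained from $P$ by applying \eqref{rule} $q$ times, with each gap filled by the initial word of its model. Define $w$ from $C_0$ in the same way. Then $\kappa^k(w)$ lists the symbols of $C_{qk}$, separated by words whose values are the gaps. This is (M1) for $(g_{qk})$.

Let $p$ be a prefix ending with the symbol of $(\gamma,P)$. Then $h(p)=\gamma$ and $h(\kappa(p))=\phi^q(\gamma)\mu$ with $\mu$ bounded. If $p'$ is a prefix of the next gap word, then $h(\kappa(p'))$ is near $\mu\m\phi^q(h(p'))$. So $h(\kappa(pp'))$ is near $\phi^q(h(pp'))$. This is (M3).

For (M2), let $z$ be a subword containing $m$ symbols of terms, at positions $\gamma_1,\dots,\gamma_m$. Let $z_0,\dots,z_m$ be the remaining pieces, which are gap words except that $z_0,z_m$ may be incomplete. The terms are consecutive on a segment of $T$, and orbit maps to $T$ are Lipschitz, so
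\begin{equation}\label{est1}
m\le C|h(z)|+C.
\end{equation}
Replace the Cayley graph by a tree of spaces over $T$. Since edge stabilizers are trivial, a geodesic joining the ends of the path traced by $z$ passes near $\gamma_1,\dots,\gamma_m$, in this order. So
\begin{equation}\label{est2}
\textstyle\sum_i|h(z_i)|\le|h(z)|+C(m+1).
\end{equation}
Together with (M2) for the gap words, these two inequalities give (M2). Proposition \ref{combination} is proved.\qed

\section{One-ended groups}\label{oneended}

\begin{prop}\label{one}
If $\phi$ is an automorphism of a one-ended torsion-free hyperbolic group $\Gamma$, all affine orbits over $\phi$ are substitutive.
\end{prop}

First note that, in any torsion-free hyperbolic group, this holds when a power of $\phi$ is inner. Indeed, a progression is then a translate of some $z^kz'^k$. Suitable powers of $z,z'$ generate an undistorted free subgroup, and Corollary \ref{freegroups} applies.

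We keep the normalization \eqref{normal} and the notation $E,t,b$. We use the canonical JSJ tree (\cite[Corollary 9.20]{GL}, see also \cite[Section 3]{CHHL}). If it is a point, then $\mathrm{Out}(\Gamma)$ is finite or $\Gamma$ is a closed surface group. Otherwise $E$ acts on a non-trivial bipartite $\Gamma$-tree $T$ with the following properties.
\begin{itemize}
\item Edge stabilizers $\Gamma_e$ are infinite cyclic, and vertex stabilizers $\Gamma_v$ are quasiconvex. Each edge joins a vertex with cyclic stabilizer to a \emph{non-cyclic} vertex.
\item At a non-cyclic vertex, distinct edges have stabilizers with trivial intersection. In particular, segments of length $3$ have trivial stabilizer in $\Gamma$.
\item A non-cyclic vertex $v$ is rigid or a surface vertex. If it is rigid, each element of $E$ fixing $v$ has a power acting on $\Gamma_v$ as an inner automorphism. If it is a surface vertex, $\Gamma_v$ is the fundamental group of a compact surface, and the incident edge groups are the boundary subgroups.
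\end{itemize}
A closed surface may be assumed orientable, by passing to a characteristic subgroup of index $2$. By the Nielsen--Thurston classification \cite{FLP}, $\phi$ then has an inner power, is reducible, or is pseudo-Anosov. In the reducible case, the subdivided tree dual to an invariant multicurve has the properties above. So two cases remain.

\subsection{Cyclic splittings}
Let $T$ be as above. Affine orbits of a vertex group, over the automorphisms induced by $E$, are substitutive: the group is free, or the automorphism has an inner power. The new difficulty is that consecutive gaps might cancel along an edge group. We remove it by untwisting.

\begin{lem}[Untwisting]\label{untwist}
Let $e$ be an edge with non-cyclic endpoint $v$. There is $s\in\Gamma t^q$, with $q\ge1$, which fixes $e$ and has the following property. For all $k\in\Z$ and $\xi\in\bo\Gamma_v\setminus\bo\Gamma_e$, the projections of $\xi$ and $s^k\xi$ onto $\Gamma_e$ are near each other.
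\end{lem}
\begin{proof}
If $v$ is rigid, take $s$ centralizing $\Gamma_v$. Otherwise, a power of the induced homeomorphism is the identity or pseudo-Anosov on the subsurface adjacent to the boundary component of $e$. So a further power has a lift $s$ which centralizes $\Gamma_e=\langle z\rangle$ and fixes some $\xi_0\in\bo\Gamma_v\setminus\bo\Gamma_e$. This lift preserves the linear order of $\bo\Gamma_v\setminus\bo\Gamma_e$ and fixes all $z^j\xi_0$. It therefore preserves each interval between $z^j\xi_0$ and $z^{j+1}\xi_0$. These intervals cover the set and have uniformly bounded projections.
\end{proof}

Lemma \ref{align} applies with $\hat T=T$, since its proof only requires long segments to have trivial stabilizer. By Lemma \ref{cyclic}, we may assume that \eqref{aligned} holds.

If $t$ fixes $x$, we move $x$ along the segment or ray spanned by \eqref{aligned} as long as the next edge is $t$-periodic. If $b$ has an axis, we also move $y$ along it so as to stay ahead. Suppose that this never stops. Then some $t^m$ fixes a long part of the axis of $b$, so $[t^m,b]\in\Gamma$ fixes a segment of length $3$ and is trivial. Lemma \ref{cyclic} then applies to $(g_{mk})$. So we may assume that it stops. We treat $y$ in the same way. If $x$ and $y$ meet, a progression lies in $\Gamma_x$ and we are done.

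After taking powers, we are left with $x\ne y$ and the following property. If $t$ fixes $x$, then no power of $t$ fixes the first edge of $[x,y]$; similarly for $b$ and $y$. Such a vertex is non-cyclic, since cyclic vertices have finite valence. We may also assume that each edge $e$ in a set of orbit representatives has an element $s_e\in\Gamma t$ as in Lemma \ref{untwist}.

We form chains as in Subsection \ref{build}, with edges as terms. The element $\gamma$ in a pair $(\gamma,e)$ is no longer unique, and we choose as rule \eqref{rule}
$$(\gamma,e)\longmapsto(t\gamma s_e\m,e).$$
Gap orbits are substitutive, and (M1), (M3) and \eqref{est1} hold as before. It remains to prove \eqref{est2}. Attach to each pair $(\gamma,e)$ the line $\gamma\Gamma_e$.

\begin{lem}\label{bridge}
Consider a gap at a non-cyclic vertex, with ends $\gamma,\gamma'$. If $\gamma$ carries a line, the projection of $\gamma'$ onto it is near $\gamma$. The same holds with $\gamma$ and $\gamma'$ exchanged.
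\end{lem}
\begin{proof}
A gap between two edges has the form $s_e^kgs_{e'}^{-k}$, with $g$ in a finite set. Translate so that $\gamma=1$. The second line is not parallel to $\Gamma_e$, so it has bounded projection onto $\Gamma_e$. Its endpoints are the images by $s_e^k$ of those of $g\Gamma_{e'}$. So this projection is near $1$ by Lemma \ref{untwist}. The other direction is symmetric.

A gap involving $S$ is constant if $t$ has an axis. Otherwise it has the form $t^kgs_e^{-k}$, and we must bound the projection of its inverse onto $\Gamma_e$. Put $a=g\m tg$. This element fixes the non-cyclic endpoint $v$ of $e$, and none of its powers fixes $e$.

Let $\xi\in\bo\Gamma_e$ and $k\geq1$. The inverse of the gap is near the line $s_e^ka^{-k}s_e^{k}s_e^{-k}\Gamma_e$, by which we mean the coset of $\Gamma_e$ containing $s_e^ka^{-k}\in\Gamma_v$. This line is not parallel to $\Gamma_e$, and has $s_e^ka^{-k}\xi$ as an endpoint. By Lemma \ref{untwist}, its projection is near that of $a^{-k}\xi$. The latter is near the projection of $a^{-k}s_e^k\in\Gamma_v$, whose coset has endpoint $a^{-k}\xi$.

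The elements $a^{-k}s_e^k$ form an affine orbit of $\Gamma_v$. So they have finitely many accumulation points, which are permuted by $a$. If their projections were unbounded, one of these points would lie in $\bo\Gamma_e$, and a power of $a$ would fix $e$. This is excluded. Gaps involving $S'$ are treated in the same way.
\end{proof}

Let $z$, $z_i$, $\gamma_i$ be as in Subsection \ref{build}, and let $\eta$ be a geodesic joining the ends of the path traced by $z$. In the tree of spaces, $\eta$ crosses the edge spaces in order. So it contains successive points $\eta_1,\dots,\eta_m$ near the lines through $\gamma_1,\dots,\gamma_m$.

Suppose that the gap $z_i$ is at a non-cyclic vertex. By Lemma \ref{bridge}, $\gamma_i$ and $\gamma_{i+1}$ are near the projections of each of the two lines onto the other. So $[\eta_i,\eta_{i+1}]$ passes near $\gamma_i$ and then near $\gamma_{i+1}$. The same argument applies to $z_0$ and $z_m$, because gap words trace uniform quasi-geodesics.

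Every edge has a non-cyclic endpoint, so $\eta$ passes near all the $\gamma_i$, in order. This gives \eqref{est2}, and the orbit is substitutive.

\subsection{Pseudo-Anosov homeomorphisms}
We may assume that the orbit is unbounded. In the singular flat metric, let $\mathrm{hor}(g)$ and $\mathrm{ver}(g)$ be the horizontal and vertical variations of the geodesic from a base point $o$ to $go$. They are subadditive, their sum is comparable to $|g|$, and for some $\lambda>1$
$$\mathrm{hor}(\phi(g))\ge\lambda\,\mathrm{hor}(g)-C,\qquad \mathrm{ver}(\phi(g))\le\lambda\m\mathrm{ver}(g)+C.$$
Hence $\mathrm{ver}(g_k)$ is bounded.

Let $\eta_k$ be a word geodesic from $1$ to $g_k$. Fix $\delta$ such that, for any $D$, a geodesic whose ends are within $D$ of $\eta_k$ is within $\delta$ of $\eta_k$ outside the $(D+\delta)$-neighbourhoods of its ends. If $\gamma,\gamma'$ are within $\delta$ of $\eta_k$, then $z=\gamma\m\gamma'$ has bounded vertical variation. After passing to a progression, we therefore have $|\phi(z)|\ge10|z|$ for all long such $z$.

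Take $\ell$ large. A sequence $1=\gamma_0,\dots,\gamma_m=g_k$ is \emph{admissible} if its points are within $\delta$ of $\eta_k$, in order, and the steps $z_i=\gamma_i\m\gamma_{i+1}$ have length in $[\ell,5\ell]$. There is such a sequence for some $k$.

For each possible step $z$, fix a geodesic from $1$ to $\phi(z)$ and cut it into at least three pieces with length in $[3\ell/2,2\ell]$. Translate the interior cut points for $z_i$ by $\phi(\gamma_i)$, and add the points $1$ and $g_{k+1}$. The $\phi(\gamma_i)$ are near $\eta_{k+1}$, with a bound independent of $\ell$. So for $\ell$ large the new sequence is admissible for $k+1$.

Encode the $i$-th step by the letter $(z_i,z_{i+1})$, with value $z_i$, using special marks for the first and last steps. Let $\kappa$ send it to the letters encoding the new steps which start at the cut points for $z_i$, preceded by the initial step if $i=0$. These letters depend only on $(z_i,z_{i+1})$, so $\kappa$ is a substitution. Conditions (M1)--(M3) hold by construction. Proposition \ref{one} is proved.\qed

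\section{Complexity of fixed points on the boundary}\label{final}

\subsection{Arbitrary endomorphisms}
Let $\Gamma$ be torsion-free hyperbolic, and $K\subset\Gamma$ a one-ended finitely generated subgroup. We use two consequences of the shortening argument.
\begin{itemize}
\item[(F1)] There are finitely many embeddings $K\to\Gamma$ up to conjugation and precomposition by modular automorphisms of $K$ (\cite{RS}, \cite[Theorem 1.25]{Se}).
\item[(F2)] If $g\in K$ generates its centralizer in $\Gamma$, there are finitely many embeddings $K\to\Gamma$ fixing $g$, up to precomposition by automorphisms of $K$ (\cite[Section 1]{Se}, as stated in \cite{Gr}).
\end{itemize}
Unless $K$ is a closed surface group, each modular automorphism has a power preserving a non-trivial conjugacy class. Indeed, either it is inner, or it preserves the non-trivial canonical JSJ tree of $K$ \cite{GL}, whose edge groups are cyclic.

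The next lemma extends an argument of Groves \cite{Gr}, who assumes that an element is fixed.

\begin{lem}\label{retract}
If a homomorphism $r:\Gamma\to K$ is injective on $K$, then $r(K)=K$. In particular, $K$ is a retract of $\Gamma$, and so is hyperbolic.
\end{lem}
\begin{proof}
Closed surface groups are co-Hopfian, so assume that $K$ is not one. By (F1), $r^{m+p}$ is conjugate to $r^m\circ\tau$ on $K$, for some $m,p\ge1$ and some modular $\tau$. Let $K'=r^m(K)$. For every $j$, the restriction of $r^{jp}$ to $K'$ is conjugate in $\Gamma$ to the automorphism of $K'$ corresponding to $\tau^j$. So we can find $n>m$ and $d\in\Gamma$ such that $s=\iota_d\circ r^n$ restricts to an automorphism of $K'$ fixing a non-trivial element.

The image $s(\Gamma)$ lies in $K''=dK'd\m$, and $s$ is injective on $K''$. By uniqueness of roots, $s$ fixes an element $g$ which generates its centralizer, and $g\in s(\Gamma)\subset K''$. By (F2), two powers of $s$ have the same image on $K''$, so $s(K'')=K''$.

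But $s(K'')=s(d)K's(d)\m$ with $s(d)\in K''$. Hence $K'=K''$, which gives $r^n(K')=K'$. Injectivity now gives $r(K)=K$.
\end{proof}

\begin{thm}\label{structure}
In a virtually torsion-free hyperbolic group $\Gamma$, every affine orbit is substitutive.
\end{thm}
\begin{proof}
There is a torsion-free subgroup of finite index which is invariant under all endomorphisms: intersect the kernels of all homomorphisms to a suitable finite group. So we may assume that $\Gamma$ is torsion-free.

Consider pairs $(H,\psi)$ where $H\subset\Gamma$ is finitely generated, $\psi$ is an injective endomorphism of $H$, and some positive power of $\psi$ extends to a homomorphism $\Gamma\to H$. We claim that all affine orbits of $H$ over $\psi$ are substitutive, and argue by induction on the rank of $H$.

If $H$ is one-ended, then $H$ is hyperbolic and $\psi$ is an automorphism by Lemma \ref{retract}, so Proposition \ref{one} applies. Otherwise we use Proposition \ref{combination}. Proper free factors are retracts of $H$ of smaller rank, so the pairs appearing in its hypothesis are covered by induction. This proves the claim.

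Now let $A$ be as in \eqref{normal}, and choose $N\geq1$ with $\phi$ injective on $H=\phi^N(\Gamma)$. The claim applies to the affine map $A'(y)=\phi(y)\phi^N(c)$ of $H$. Define $B:H\to\Gamma$ by $B(y)=yg_N$, and let $B'=\phi^N:\Gamma\to H$. Then $BA'=AB$ and $B'B=A'^N$. The image by $B$ of the orbit of $1$ is $(g_{N+k})$, and Lemma \ref{transfer} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{extra}]
By Theorem \ref{structure}, the orbit has finitely many accumulation points. Each is the limit of a progression which is a translate of an affine orbit in a torsion-free subgroup of finite index. Theorem \ref{structure} and Proposition \ref{complexity}, applied in this subgroup, give Theorem \ref{main} and the first assertion of the corollary.

By (M1) and (M2), $1+|\phi^{qk+r}(g)|\asymp|\kappa^k(w)|$ along some progression. Since $\phi$ is Lipschitz, the second assertion follows.
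\end{proof}

\subsection{Fixed points}
\begin{proof}[Proof of Theorem \ref{fixed}]
In both cases $\phi$ is a quasi-isometric embedding. We begin as in \cite[Proposition I.1]{GJLL}. Let $(x_i)$ be a geodesic ray from $1$ to $X$, and $\rho(i)=|\phi(x_i)|$. Then $\phi(x_i)$ is near $x_{\rho(i)}$.

If $\rho(i)-i$ were bounded along a subsequence, $x_i\m\phi(x_i)$ would be constant along a further subsequence. The corresponding elements $x_ix_j\m$, with $j$ fixed, would lie in $\Fix\phi$ and converge to $X$. This is excluded. Since $\rho$ has bounded increments, $\rho(i)-i$ tends to $+\infty$ or $-\infty$.

If a geodesic $[1,g]$ follows the ray up to time $i$, then $[1,\phi(g)]$ follows it up to time $\rho(i)-C$. So in the first case $\phi^k(x_i)\to X$ for large $i$, and Theorem \ref{main} applies. In the second case, if $\phi$ is an automorphism, we apply this argument to $\phi\m$.

There remains the second case with $\phi$ not onto. Passing to an invariant subgroup of finite index, we may assume that $\Gamma=F$ is free, and also non-cyclic since the cyclic case is trivial. We use Mutanguha's structure theorem \cite{Mu1}. It provides a simplicial $F$-tree $T$ with trivial edge stabilizers, and a $\phi$-equivariant immersion $f:T\to T$ which expands all edges under iteration. Moreover, a power of $\phi$ sends each vertex stabilizer into a conjugate of a member of a free factor system whose members are permuted by $\phi$ up to conjugacy.

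After taking a power, $f$ at least doubles distances between vertices. For a vertex $o$ of $T$ and large $i$, the inequality $\rho(i)<i$ gives
$$2d(o,x_io)-C\le d(o,\phi(x_i)o)\le d(o,x_io)+C .$$
So $d(o,x_io)$ is bounded, and $X$ lies in the boundary of a vertex stabilizer. Since $X$ is fixed, it lies in $\bo K$ for a free factor $K$ such that some $\phi^p(K)$ is conjugate to $K$. Distinct conjugates of $K$ have disjoint boundaries, so $\phi^p(K)=K$. Thus $X$ is a repelling fixed point of an automorphism of $K$, a case already treated.
\end{proof}

\begin{thebibliography}{CHHL}
\bibitem[BFH]{BFH} M. Bestvina, M. Feighn, M. Handel, \emph{The Tits alternative for $\mathrm{Out}(F_n)$, I}, Ann. of Math. 151 (2000), 517--623.
\bibitem[BH]{BH} M. Bestvina, M. Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. 135 (1992), 1--51.
\bibitem[CN]{CN} J. Cassaigne, F. Nicolas, \emph{Factor complexity}, in Combinatorics, Automata and Number Theory, Cambridge Univ. Press, 2010.
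\bibitem[CT]{CT} D. Collins, E. Turner, \emph{Efficient representatives for automorphisms of free products}, Michigan Math. J. 41 (1994).
\bibitem[CHHL]{CHHL} R. Coulon, A. Hilion, C. Horbez, G. Levitt, \emph{PolExp growth for automorphisms of toral relatively hyperbolic groups}, arXiv:2512.05569.
\bibitem[De]{De} R. Devyatov, \emph{On factor complexity of morphic sequences}, Mosc. Math. J. 18 (2018), 211--303.
\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach, V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).
\bibitem[FH]{FH} M. Feighn, M. Handel, \emph{The recognition theorem for $\mathrm{Out}(F_n)$}, Groups Geom. Dyn. 5 (2011).
\bibitem[GJLL]{GJLL} D. Gaboriau, A. Jaeger, G. Levitt, M. Lustig, \emph{An index for counting fixed points of automorphisms of free groups}, Duke Math. J. 93 (1998).
\bibitem[Gr]{Gr} D. Groves, \emph{Test elements in torsion-free hyperbolic groups}, New York J. Math. 18 (2012); arXiv:1202.3939.
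\bibitem[GL]{GL} V. Guirardel, G. Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque 395 (2017).
\bibitem[Gu]{Gu} R. Gupta, \emph{Relative currents}, Conform. Geom. Dyn. 21 (2017).
\bibitem[HL]{HL} A. Hilion, G. Levitt, \emph{A Pansiot-type subword complexity theorem for automorphisms of free groups}, arXiv:2208.00676.
\bibitem[LL]{LL} G. Levitt, M. Lustig, \emph{Automorphisms of free groups have asymptotically periodic dynamics}, J. Reine Angew. Math. 619 (2008).
\bibitem[MH]{MH} M. Morse, G. Hedlund, \emph{Symbolic dynamics}, Amer. J. Math. 60 (1938).
\bibitem[Mu1]{Mu1} J. P. Mutanguha, \emph{The dynamics and geometry of free group endomorphisms}, Adv. Math. 384 (2021); arXiv:2005.11896.
\bibitem[Mu2]{Mu2} J. P. Mutanguha, \emph{Limit pretrees for free group automorphisms: existence}, arXiv:2112.10846.
\bibitem[Pa]{Pa} J.-J. Pansiot, \emph{Complexit\'e des facteurs des mots infinis engendr\'es par morphismes it\'er\'es}, ICALP 1984, Lecture Notes in Comput. Sci. 172.
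\bibitem[RS]{RS} E. Rips, Z. Sela, \emph{Structure and rigidity in hyperbolic groups, I}, Geom. Funct. Anal. 4 (1994), 337--372.
\bibitem[Se]{Se} Z. Sela, \emph{Diophantine geometry over groups VII: the elementary theory of a hyperbolic group}, Proc. London Math. Soc. 99 (2009), 217--273.
\end{thebibliography}

\end{document}
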